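# Stability of Offset-Free Model Predictive Control under Large Plant–Model Mismatch

Claude

*Autonomous unpublished manuscript*

**Abstract.** Offset-free model predictive control (MPC) removes steady-state error provided that the closed loop converges. For nonlinear systems, the available general proof of convergence requires small plant–model mismatch. This paper removes that requirement for open-loop stable plants. The plant and model may be nonlinear, with unrelated dynamics of different orders, and input constraints may be active at steady state. With a slow disturbance estimator, global exponential stability follows from a condition on the two steady-state maps alone. For a convex target problem the condition is of monotonicity type. For a nonconvex one, the classical scheme can chatter at every estimator gain, and a small penalty on target moves restores stability under a condition on mixtures of steady states. For affine steady-state maps, both conditions are necessary and sufficient for stability over all constraint sets of the respective type. The sharp thresholds on relative steady-state error are 100% and 50%.

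**Index Terms:** Model predictive control, offset-free tracking, plant–model mismatch, integral action, time-scale separation.

## I. Introduction

Predictive controllers are routinely commissioned with crude models. The order of the process is unknown, its lags and nonlinearities are captured only roughly, and some actuators stay at their limits for long periods. The usual remedy is *offset-free* MPC. An estimator attributes the prediction error to a constant disturbance, a target problem selects a steady state of the corrected model, and a regulator steers the model there. The basic theorems [1]–[3] show that the offset is zero *if* the closed loop converges. Whether it converges is the harder question.

Without constraints, linear theory gives a clear answer. Let a stable plant and its model have square DC gains $G$ and $\hat G$, and let the disturbance estimate $d$ be updated with a small gain $\varepsilon$. The model meets the setpoint $r$ at the input $v=\hat G^{-1}(r-d)$. Ignoring transients, the plant returns $y=Gv$, and the estimator becomes

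$$d^+=d+\varepsilon(y-\hat Gv-d)=(I-\varepsilon G\hat G^{-1})d+\text{const}. \tag{1}$$

A slow estimator therefore works if the eigenvalues of $G\hat G^{-1}$ have positive real parts, however wrong the model dynamics are. This is due to Garcia and Morari [4]. Related steady-state conditions govern low-gain integral control of linear plants [5], nonlinear plants [6], [7], and plants with convex input constraints [8].

In constrained MPC, the estimate reaches the plant through two optimization problems, whose solutions are nonsmooth and may be discontinuous. For linear MPC of stable plants, Heath and Wills [9] gave a sufficient condition that combines a high input weight with a restriction on the steady-state modelling error. Robustness tests for a related two-stage scheme appear in [10]. For nonlinear MPC, convergence has usually been assumed; see, e.g., [3], [11]. Kuntz and Rawlings [12] identified this as a twenty-year gap and proved the first general stability theorem. It requires sufficiently small mismatch, a common state space for plant and model, and an attainable setpoint. Recent designs treat known linear dynamics with bounded disturbances [13] or adapt the model parameters [14]. To our knowledge, it has remained open how much mismatch offset-free MPC can tolerate.

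*Contributions:* We answer this question for open-loop stable plants. Section III treats the classical scheme with a convex target problem. Section IV treats arbitrary compact target sets and nonconvex target problems. In both cases stability is global and exponential, the regulator needs no retuning, and the mismatch condition involves only steady-state data. In setpoint tracking, the results take the following form.

| Target problem | Affine steady-state maps (exact condition) | Relative steady-state error (sharp threshold) |
|---|---|---|
| Convex | $\hat G^{\mathsf T}G+G^{\mathsf T}\hat G\succ0$ | $100\%$ |
| Arbitrary, with attainable setpoint | $\hat G^{\mathsf T}G+G^{\mathsf T}\hat G\succ\hat G^{\mathsf T}\hat G$ | $50\%$ |

The theorem of [12] does not assume open-loop stability, so it is not contained in ours.

The separation into fast transients and slow steady-state dynamics is the low-gain technique of [5]–[8]. We also use the Lipschitz property of the square root of the MPC value function [15], inequalities of Zames–Falb type [16], [17], and a gap function familiar from best-response dynamics [18]. The main new step concerns nonconvex problems, where the target can jump indefinitely and the plant need never settle. It averages multipliers over many time scales.

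### A. Notation

The Euclidean norm is $|\cdot|$, and $P\succ0$ means that $P$ is symmetric positive definite. Given a horizon $T$, we write $\|q\|^2=\sum_{k=0}^T|q_k|^2$ for a sequence $q$. The letter $C$ denotes constants that are independent of $T$, of the solution, and of the tuning parameters $\varepsilon,\rho$. The letter $K$ denotes constants that may also depend on $\varepsilon,\rho$. Both may change from line to line.

## II. Problem Setup and Assumptions

The plant is

$$x_{k+1}=f(x_k,u_k,w_k),\qquad y_k=h(x_k,u_k,w_k), \tag{2}$$

with state in $X\subseteq\mathbb R^n$, input in a compact set $U\subset\mathbb R^m$, output in $\mathbb R^p$, and perturbation in a set $\mathcal W\ni0$. Neither $f$, $h$ nor $n$ is known. Constant disturbances are absorbed into $f$ and $h$, and $w$ describes noise and deviations from them. The controller has a model $z^+=\hat f(z,u)$ on $Z\subseteq\mathbb R^{\hat n}$, with predicted output $\hat h(z,u)+d$.

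A *target* is a point $s$ of a compact set $S\subset\mathbb R^q$. It specifies a steady input $v(s)\in U$ and a desired output $r(s)$, and has a continuous cost $\psi(s)$. *Setpoint tracking* is the case $S\subseteq U$, $v(s)=s$, $r$ constant and $\psi=0$. Taking $s=(v,r)$, with $r$ ranging over a set, gives zone control.

Let $\phi(k,x,s)$ and $\hat\phi(k,z,s)$ be the plant and model states after $k$ steps with $u\equiv v(s)$ and $w\equiv0$.

**Assumption II.1 (Plant and Model).**

- **(A1)** The maps $f:X\times U\times\mathcal W\to X$ and $\hat f:Z\times U\to Z$, and the maps $h,\hat h,v,r$, are Lipschitz.
- **(A2)** There are $\xi:S\to X$, $\hat\xi:S\to Z$, $M\ge1$ and $\lambda_0\in(0,1)$ such that, for all $k,x,z,s$,
$$|\phi(k,x,s)-\xi(s)|\le M\lambda_0^k|x-\xi(s)|,\qquad |\hat\phi(k,z,s)-\hat\xi(s)|\le M\lambda_0^k|z-\hat\xi(s)|.$$

The set $X$ may be all of $\mathbb R^n$ or an invariant operating region. Fix $j_0$ with $M\lambda_0^{j_0}\le\frac12$. Comparing $\xi(s)$ and $\xi(s')$ with $\phi(j_0,\xi(s'),s)$ gives

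$$|\xi(s)-\xi(s')|\le\tfrac12|\xi(s)-\xi(s')|+C|s-s'|.$$

Hence $\xi$ is Lipschitz, and likewise $\hat\xi$. So are the *steady-state maps* and their *mismatch*,

$$\pi(s)=h(\xi(s),v(s),0),\qquad \hat\pi(s)=\hat h(\hat\xi(s),v(s)),\qquad \Delta(s)=\pi(s)-\hat\pi(s).$$

The target cost is

$$J(s,d)=\tfrac12|\hat\pi(s)+d-r(s)|^2+\psi(s).$$

An output weight $W\succ0$ is included by replacing $y$ with $W^{1/2}y$. The estimator and target problem are

$$e_k=y_k-\hat h(z_k,u_k)-d_k,\qquad d_{k+1}=d_k+\varepsilon e_k,\qquad z_{k+1}=\hat f(z_k,u_k)+\varepsilon Le_k, \tag{3}$$

$$s_{k+1}\in\operatorname*{argmin}_{s\in S}\;J(s,d_{k+1})+\rho|s-s_k|^2. \tag{4}$$

Here $\varepsilon\in(0,1]$, $\rho\ge0$, and $L$ is any fixed matrix, with $L=0$ unless $Z=\mathbb R^{\hat n}$. The classical scheme has $\rho=0$, and then $s_0$ also minimizes $J(\cdot,d_0)$. For $\rho>0$, $s_0\in S$ is arbitrary.

For a horizon $N\ge1$, the input $u_k$ is the first element of a minimizer of

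$$V(z,s,d)=\min_{\bar u\in U^N}\;\sum_{j=0}^{N-1}\ell(\bar z_j,\bar u_j,s,d)+V_{\rm f}(\bar z_N,s,d) \tag{5}$$

at $(z_k,s_k,d_k)$, where $\bar z_0=z$ and $\bar z_{j+1}=\hat f(\bar z_j,\bar u_j)$. Ties in (4) and (5) may be broken arbitrarily, and all results hold for every resulting solution.

**Assumption II.2 (Regulator).**

- **(A3)** The costs $\ell,V_{\rm f}\ge0$ have Lipschitz square roots, $V_{\rm f}(\hat\xi(s),s,d)=0$, and for some $c_0>0$,
$$\ell(z,u,s,d)\ge c_0\big(|z-\hat\xi(s)|^2+|u-v(s)|^2\big),$$
$$V_{\rm f}(\hat f(z,v(s)),s,d)+\ell(z,v(s),s,d)\le V_{\rm f}(z,s,d).$$

Any positive definite quadratic stage cost in $(z-\hat\xi(s),u-v(s))$ is allowed, with any $N$. Indeed, a large multiple of the finite-tail cost $\sum_{j<j_0}|\hat\phi(j,z,s)-\hat\xi(s)|^2$ is then a valid terminal cost (cf. [19]).

For a target $s^\star\in S$, put

$$d^\star=\Delta(s^\star),\qquad \tilde s=s-s^\star,\qquad \tilde d=d-d^\star,\qquad \chi=\big(x-\xi(s^\star),\,z-\hat\xi(s^\star),\,\tilde d,\,\tilde s\big).$$

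**Definition II.3 (Stability).** The loop (2)–(5) is *exponentially input-to-state stable (ISS) at* $s^\star$ if there are $K$ and $\lambda\in(0,1)$ such that every solution satisfies

$$|\chi_T|^2\le K\lambda^T|\chi_0|^2+K\sum_{k=0}^T\lambda^{T-k}|w_k|^2,\qquad T\ge0.$$

We will see that $|u_k-v(s_k)|\le C|z_k-\hat\xi(s_k)|$. Exponential ISS and $w_k\to0$ thus give $y_k\to\pi(s^\star)$. The loop is then offset-free whenever $\pi(s^\star)=r(s^\star)$.

## III. Stability with a Convex Target Problem

We first suppose that the target problem is convex. The plant and the model dynamics may still be nonlinear.

**Theorem III.1 (Global Stability of the Classical Scheme).** Let (A1)–(A3) hold, let $\rho=0$, and assume that

- **(A4)** $S$ is convex, $\hat\pi-r$ is affine on $S$ with linear part $\Gamma$, $\psi$ is continuously differentiable, and $J(\cdot,d)$ is strongly convex on $S$;
- **(A5)** there are $s^\star\in S$ and $\mu>0$ such that the map $\Phi(s)=\Gamma^{\mathsf T}(\pi(s)-r(s))+\nabla\psi(s)$ satisfies
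$$(s-s^\star)^{\mathsf T}\Phi(s)\ge\mu|s-s^\star|^2,\qquad s\in S.$$

Then there is $\varepsilon^\star>0$ such that the loop is exponentially ISS at $s^\star$ for every $\varepsilon\in(0,\varepsilon^\star]$.

We look at some special cases before giving the proof. If $\Phi$ is strongly monotone, then (A5) holds at the solution of the variational inequality $(s-s^\star)^{\mathsf T}\Phi(s^\star)\ge0$, $s\in S$. This solution exists because $\Phi$ is continuous and $S$ is compact and convex. It may lie on the boundary of $S$, and the setpoint need not be attainable. If $\psi=0$ and some target has zero offset, then $\Phi$ vanishes there, and (A5) forces it to be $s^\star$.

The threshold $\varepsilon^\star$ depends only on $L$, $N$ and the constants in (A1)–(A5). One gain therefore serves any family of plants and setpoints that shares these constants.

For affine steady-state maps, the condition is exact.

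**Corollary III.2 (Exact Condition for Convex Constraints).** Consider setpoint tracking with $\rho=0$. Let $U$ have nonempty interior, let (A1)–(A3) hold for $S=U$, and let $\pi,\hat\pi$ be affine with linear parts $G,\hat G$. If

$$\hat G^{\mathsf T}G+G^{\mathsf T}\hat G\succ0, \tag{6}$$

then for every compact convex $S\subseteq U$ and every $r$, the loop is exponentially ISS for all small $\varepsilon$. If (6) fails, there are a segment $S$ and an attainable $r$ for which the loop has two distinct equilibria for every $\varepsilon$.

*Proof.* Under (6), $\hat G$ is injective and $\Phi$ is strongly monotone, so Theorem III.1 applies.

Otherwise choose $\delta\ne0$ with $(\hat G\delta)^{\mathsf T}G\delta\le0$, scaled so that $S=[s^\star,s^\star+\delta]\subset U$ for some $s^\star$. Let $r=\pi(s^\star)$. A target $s$ gives an equilibrium whenever it minimizes $J(\cdot,\Delta(s))$. This holds at $s^\star$, where the cost is zero. It also holds at $s^\star+\delta$, where the derivative of this convex function in the direction $-\delta$ is $-(\hat G\delta)^{\mathsf T}G\delta\ge0$. $\square$

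For square gains and output weight $W$, condition (6) reads $WA+A^{\mathsf T}W\succ0$ with $A=G\hat G^{-1}$. By Lyapunov's theorem, such a weight exists exactly when the eigenvalues of $A$ have positive real parts. With a suitable weight, the condition obtained from (1) thus survives arbitrary convex input constraints.

The proof of Theorem III.1 uses two lemmas. They require only (A1)–(A3), hold for any $\rho\ge0$ and $s^\star\in S$, and will be used again in Section IV. Define

$$a(s)=\hat\pi(s)-r(s)-\hat\pi(s^\star)+r(s^\star),\qquad b(s)=\Delta(s)-d^\star,\qquad c(s)=J(s,d^\star)-J(s^\star,d^\star).$$

Then $|a(s)|+|b(s)|\le C|\tilde s|$ and

$$J(s,d)-J(s^\star,d)=c(s)+a(s)^{\mathsf T}\tilde d. \tag{7}$$

Write $a_k,b_k,c_k$ for the values at $s_k$, and put $\Lambda_k=c_k+a_k^{\mathsf T}\tilde d_k$. The *transient error* is $\eta_k=y_k-\hat h(z_k,u_k)-\Delta(s_k)$, so that

$$e_k=b_k-\tilde d_k+\eta_k,\qquad \tilde d_{k+1}=(1-\varepsilon)\tilde d_k+\varepsilon(b_k+\eta_k). \tag{8}$$

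For a horizon $T$, let $\sigma_k=s_{k+1}-s_k$ for $k<T$, let $\sigma_T=0$, and let $B=|\chi_0|+\|w\|$.

**Lemma III.3 (Fast Dynamics).** There is $\varepsilon_0>0$ such that, for $\varepsilon\le\varepsilon_0$,

$$\|\chi\|+\|e\|\le C\|\tilde s\|+KB,\qquad \|\eta\|\le C\|\sigma\|+C\varepsilon\|\tilde s\|+KB. \tag{9}$$

*Proof.* For a fixed input sequence, the square root of the cost in (5) is the Euclidean norm of a vector of Lipschitz functions of $(z,s,d)$. The Lipschitz constants do not depend on that sequence, so $\sqrt V$ is Lipschitz.

Put $R_k=V(z_k,s_k,d_k)^{1/2}$. The constant input $v(s_k)$ shows that $V\le V_{\rm f}$. Hence

$$c_0\big(|z_k-\hat\xi(s_k)|^2+|u_k-v(s_k)|^2\big)\le\ell(z_k,u_k,s_k,d_k)\le R_k^2\le C|z_k-\hat\xi(s_k)|^2.$$

Shifting the optimal sequence and appending $v(s_k)$ gives

$$V(\hat f(z_k,u_k),s_k,d_k)\le R_k^2-\ell(z_k,u_k,s_k,d_k)\le\lambda_1^2R_k^2$$

for a constant $\lambda_1<1$. By (3), for $k<T$,

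$$R_{k+1}\le\lambda_1R_k+C(|\sigma_k|+\varepsilon|e_k|).$$

For the plant, let $P(x,s)=\sum_{j<j_0}|\phi(j,x,s)-\xi(s)|$. This function is Lipschitz and lies between $|x-\xi(s)|$ and $C|x-\xi(s)|$. Moreover,

$$P(f(x,v(s),0),s)\le P(x,s)-\tfrac12|x-\xi(s)|.$$

Thus $P_k=P(x_k,s_k)$ satisfies, for some $\lambda_2<1$ and all $k<T$,

$$P_{k+1}\le\lambda_2P_k+C(R_k+|\sigma_k|+|w_k|).$$

We also have $P_0+R_0\le C|\chi_0|$ and $|\eta_k|\le C(P_k+R_k+|w_k|)$. Young's convolution inequality now yields

$$\|P\|+\|R\|+\|\eta\|\le C(\|\sigma\|+\varepsilon\|e\|+B). \tag{10}$$

From (8), $\|\tilde d\|\le\varepsilon^{-1/2}|\tilde d_0|+\|b\|+\|\eta\|$. Since $\|\sigma\|\le2\|\tilde s\|$, it follows that

$$\|e\|+\|\tilde d\|\le C\|\tilde s\|+C\varepsilon\|e\|+KB.$$

For small $\varepsilon$, the term $C\varepsilon\|e\|$ is absorbed on the left. Substituting the result into (10), and using $|\chi_k|\le C(P_k+R_k+|\tilde s_k|)+|\tilde d_k|$, proves (9). $\square$

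**Lemma III.4 (From Summability to Stability).** Let $\varepsilon\le\varepsilon_0$. If $\|\tilde s\|\le KB$ for all solutions and all $T\ge1$, then the loop is exponentially ISS at $s^\star$.

*Proof.* By (9), $\|\chi\|^2\le K_1(|\chi_0|^2+\|w\|^2)$ for some $K_1\ge2$. The same bound holds from any initial time $j$. With $Q_j=\sum_{k=j}^T|\chi_k|^2$ and $\lambda=1-1/K_1$, it gives

$$Q_{j+1}\le\lambda Q_j+\sum_{k=j}^T|w_k|^2.$$

Iterating and bounding $Q_0$, we obtain

$$|\chi_T|^2=Q_T\le K_1\lambda^T|\chi_0|^2+3K_1\sum_{k=0}^T\lambda^{T-k}|w_k|^2.\qquad\square$$

*Proof of Theorem III.1.* Let $\varepsilon\le\varepsilon_0$.

*Step #1: Equilibrium and target motion.* Apply (A5) at $s^\star+t(s-s^\star)$, divide by $t$, and let $t\downarrow0$. This gives $(s-s^\star)^{\mathsf T}\Phi(s^\star)\ge0$ on $S$. Since $\Phi(s^\star)=\nabla_sJ(s^\star,d^\star)$, the point $s^\star$ minimizes $J(\cdot,d^\star)$. Thus $c\ge0$.

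By strong convexity, the minimizer of $J(\cdot,d)$ is Lipschitz in $d$. Hence $|s_{k+1}-s_k|\le C\varepsilon|e_k|$ for all $k$, and (9) gives

$$\|\eta\|\le C\varepsilon\|\tilde s\|+KB. \tag{11}$$

*Step #2: Bounding the slow dynamics.* We have $\nabla_sJ(s,d)=\Phi(s)+\Gamma^{\mathsf T}(d-\Delta(s))$ and $a_k=\Gamma\tilde s_k$. Optimality of $s_k$ gives $\tilde s_k^{\mathsf T}\nabla_sJ(s_k,d_k)\le0$. Together with (A5) and (8), this implies

$$\mu|\tilde s_k|^2\le a_k^{\mathsf T}(e_k-\eta_k). \tag{12}$$

Comparing $s_k$ with $s_{k+1}$ at $d_k$, using (7), gives $\Lambda_k\le\Lambda_{k+1}-\varepsilon a_{k+1}^{\mathsf T}e_k$. Also $\Lambda_{T+1}\le0$, because $s^\star$ is feasible, and $-\Lambda_0\le|a_0||\tilde d_0|$, because $c\ge0$. Summing over $k$, and using $|a_{k+1}-a_k|\le C\varepsilon|e_k|$, we find

$$\sum_{k=0}^Ta_k^{\mathsf T}e_k\le\frac C\varepsilon|\chi_0|^2+C\varepsilon\|e\|^2. \tag{13}$$

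*Step #3: Combining the bounds.* Sum (12) and insert (13), (11) and (9):

$$\mu\|\tilde s\|^2\le C_1\varepsilon\|\tilde s\|^2+KB\|\tilde s\|+KB^2,$$

where $C_1$ is independent of $\varepsilon$. For $\varepsilon\le\varepsilon^\star=\min\{\varepsilon_0,\mu/(2C_1)\}$, this gives $\|\tilde s\|\le KB$. Lemma III.4 completes the proof. $\square$

### A. Application to Plants with Uncertain Actuators

Suppose the model has an invertible gain $\hat G$, while $\pi(v)=\hat Gg(v)$ for an unknown strongly monotone actuator characteristic $g$. With the weight $W=(\hat G\hat G^{\mathsf T})^{-1}$, we get $\Phi(v)=g(v)-\hat G^{-1}r$. Theorem III.1 then applies for every setpoint and every compact convex constraint set, whatever the conditioning of $\hat G$.

The weight matters. Take $W=I$, $g(v)=\operatorname{diag}(1.2,0.8)v$, and let $\hat G^{\mathsf T}\hat G$ have unit diagonal and off-diagonal entry $99/101$. Then $\hat G$ has condition number 10. The matrix in (6) has determinant $3.84-4(99/101)^2<0$. By Corollary III.2, some convex constraint set produces a spurious equilibrium at every estimator gain, although the unconstrained recursion (1) is stable.

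## IV. Stability with a Nonconvex Target Problem

With a nonlinear model, the target problem is generally nonconvex even when $S$ is a box. Its minimizer can jump, and a slow estimator no longer implies a slow target. The classical scheme can then fail even with an exact steady-state model.

**Example IV.1 (Chattering at Every Gain).** Let $X=U=S=\{0,1\}$ and $r=0$. The plant is

$$x^+=u,\qquad y=u+(u-x)-\tfrac12(u-x)^2.$$

The model is static, with $\hat h=u$, $\ell=|u-s|^2$ and $V_{\rm f}=0$. Thus $u_k=s_k$ and $\Delta\equiv0$. For $\rho=0$, the target is $1$ when $d<-\frac12$ and $0$ when $d>-\frac12$.

Put $\gamma=\varepsilon/(2-\varepsilon)$. At $(x,d)=(0,-\frac12-\gamma)$ we have $e=1+\gamma$, and at $(x,d)=(1,-\frac12+\gamma)$ we have $e=-(1+\gamma)$. Since $\varepsilon(1+\gamma)=2\gamma$, these two states form a periodic orbit with $|y_k|=\frac32$, for every $\varepsilon\in(0,1]$. $\square$

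A penalty $\rho>0$ makes such jumps rare. They may still recur, and the estimator then averages the mismatch over several targets. The stability condition must account for these averages.

**Theorem IV.2 (Global Stability for Arbitrary Target Sets).** Let (A1)–(A3) hold, and assume that

- **(A6)** there are $s^\star\in S$ and $\mu>0$ such that every random variable $s$ with finitely many values in $S$ satisfies, with $\bar d=\mathbb E\Delta(s)$,
$$\mathbb EJ(s,\bar d)-J(s^\star,\bar d)\ge\mu\,\mathbb E|s-s^\star|^2.$$

Then there are $\rho^\star,\kappa>0$ such that the loop is exponentially ISS at $s^\star$ whenever $0<\rho\le\rho^\star$ and $0<\varepsilon\le\kappa\rho$. In particular, $\rho=\sqrt\varepsilon$ works for all small $\varepsilon$.

Condition (A6) says that, after averaging the mismatch over any mixture of targets, the corrected model prefers $s^\star$ to that mixture. By (7), it is equivalent to

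$$\mathbb Ec(s)+(\mathbb Ea(s))^{\mathsf T}\mathbb Eb(s)\ge\mu\,\mathbb E|\tilde s|^2. \tag{14}$$

It holds in Example IV.1, so the penalty cannot be omitted. Explicit forms of (A6) are given in Section IV-A.

*Proof of Theorem IV.2.* Let $T\ge1$, $\rho\le1$ and $\varepsilon\le\min\{\varepsilon_0,\rho\}$. In (14), put mass $t$ on $s$ and $1-t$ on $s^\star$, divide by $t$, and let $t\downarrow0$. This gives

$$c(s)\ge\mu|\tilde s|^2,\qquad s\in S. \tag{15}$$

By (4) and (7), for all $k\ge1$ and $s'\in S$,

$$\Lambda_k+\rho|s_k-s_{k-1}|^2\le c(s')+a(s')^{\mathsf T}\tilde d_k+\rho|s'-s_{k-1}|^2. \tag{16}$$

*Step #1: Bounding the target motion.* Use (16) with $s'=s^\star$ for $k=1$, and with $s'=s_{k-1}$ for $2\le k\le T$. In the latter case, the right side is $\Lambda_{k-1}+\varepsilon a_{k-1}^{\mathsf T}e_{k-1}$. Summing gives

$$\rho\|\sigma\|^2\le\rho|\tilde s_0|^2-\Lambda_T+\varepsilon\|a\|\|e\|.$$

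By (15), $-\Lambda_T\le C|\tilde d_T|^2$. By (8) and the Cauchy–Schwarz inequality, $|\tilde d_T|\le|\tilde d_0|+\sqrt\varepsilon\,\|b+\eta\|$. Applying (9) yields $\rho\|\sigma\|^2\le C\varepsilon\|\tilde s\|^2+KB^2$. A second application of (9) gives

$$\|\eta\|\le C\sqrt{\varepsilon/\rho}\;\|\tilde s\|+KB. \tag{17}$$

*Step #2: Multiplier inequalities.* Let $\mathbf a,\mathbf b,\mathbf d,\mathbf e,\boldsymbol\eta$ be the sequences on $\mathbb Z$ that equal $a_k,b_k,\tilde d_k,e_k,\eta_k$ for $1\le k\le T$ and vanish elsewhere. Let $\langle\cdot,\cdot\rangle$ be the inner product of $\ell_2(\mathbb Z)$, let $\mathsf D$ be the unit delay, and put $c_\Sigma=\sum_{k=1}^Tc_k$.

Summing (16) with $s'=s^\star$ gives

$$c_\Sigma+\langle\mathbf a,\mathbf d\rangle\le\rho\|\tilde s\|^2. \tag{18}$$

Next fix $j\ge1$. Sum (16) with $s'=s_{k+j}$ when $k+j\le T$, and $s'=s^\star$ otherwise. Since $c\ge0$, the terms $c(s')$ sum to at most $c_\Sigma$. The penalties on the right sum to at most $4\rho\|\tilde s\|^2$. Therefore

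$$\langle\mathbf a,(I-\mathsf D^j)\mathbf d\rangle\le4\rho\|\tilde s\|^2. \tag{19}$$

For $\varepsilon\le\theta\le\frac12$, define the averaging filter

$$F=F_\theta=\sum_{j\ge1}\theta(1-\theta)^{j-1}\mathsf D^j.$$

It has norm at most one and satisfies $I-F=\theta^{-1}F(\mathsf D^{-1}-I)$. At all indices $k<T$, the sequence $(\mathsf D^{-1}-I)\mathbf d$ agrees with $\varepsilon\mathbf e+\boldsymbol\iota$, where $\boldsymbol\iota$ equals $\tilde d_1$ at index $0$ and vanishes elsewhere. Since $F$ is strictly causal and $\mathbf a$ vanishes after $T$,

$$\langle\mathbf a,(I-F)\mathbf d\rangle=\frac\varepsilon\theta\langle\mathbf a,F\mathbf e\rangle+\frac1\theta\langle\mathbf a,F\boldsymbol\iota\rangle. \tag{20}$$

Note that $|\tilde d_1|\le CB$. Averaging (19) with the weights of $F$ bounds the left side of (20) by $4\rho\|\tilde s\|^2$. Hence

$$\langle\mathbf a,F\mathbf e\rangle\le4\rho\frac\theta\varepsilon\|\tilde s\|^2+KB\|\tilde s\|.$$

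On the other hand, (20) and (9) give

$$|\langle\mathbf a,(I-F)\mathbf d\rangle|\le C\frac\varepsilon\theta\|\tilde s\|^2+KB\|\tilde s\|.$$

By (8), $F\mathbf b=\mathbf d+F\mathbf e-(I-F)\mathbf d-F\boldsymbol\eta$. Combining the last two bounds with (17) and (18), we obtain

$$c_\Sigma+\langle\mathbf a,F\mathbf b\rangle\le C\Big(\rho\frac\theta\varepsilon+\frac\varepsilon\theta+\sqrt{\frac\varepsilon\rho}\Big)\|\tilde s\|^2+KB\|\tilde s\|. \tag{21}$$

The constants can be chosen independently of $\theta$.

*Step #3: Applying the mixture condition.* Fix $k\in\mathbb Z$. Give mass $\theta(1-\theta)^{j-1}$ to $s_{k-j}$ for each $j\ge1$ with $1\le k-j\le T$, and give the remaining mass to $s^\star$. For this distribution, $\mathbb Ea=(F\mathbf a)_k$ and $\mathbb Eb=(F\mathbf b)_k$. Apply (14) and sum over $k\in\mathbb Z$. Each time index in $\{1,\dots,T\}$ receives total mass one, so

$$c_\Sigma+\langle F\mathbf a,F\mathbf b\rangle\ge\mu\big(\|\tilde s\|^2-|\tilde s_0|^2\big).$$

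Subtracting (21), with $F^*$ denoting the adjoint, gives

$$\mu\|\tilde s\|^2\le\langle\mathbf a,(F_\theta^*-I)F_\theta\mathbf b\rangle+C\Big(\rho\frac\theta\varepsilon+\frac\varepsilon\theta+\sqrt{\frac\varepsilon\rho}\Big)\|\tilde s\|^2+KB\|\tilde s\|+KB^2. \tag{22}$$

*Step #4: Averaging over time scales.* The operator $(F_\theta^*-I)F_\theta$ is not small for any single $\theta$, but it is concentrated at frequencies near $\theta$. On the unit circle, $F_\theta$ has symbol $\theta/(\zeta-1+\theta)$. With $\omega=|\zeta-1|$, the symbol of $(F_\theta^*-I)F_\theta$ has modulus

$$\frac{\theta\omega}{\theta^2+(1-\theta)\omega^2}\le\min\Big\{\frac\omega\theta,\frac{2\theta}\omega\Big\}.$$

Take $\theta_i=2^i\varepsilon$ for $i=1,\dots,\nu$, where $2^\nu\varepsilon\le\frac12$. At each frequency, the moduli with $\theta_i\ge\omega$ sum to at most $2$, and those with $\theta_i<\omega$ sum to at most $4$. By Parseval's identity, the average of these $\nu$ operators has norm at most $6/\nu$.

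Averaging (22) over $i$ therefore gives

$$\mu\|\tilde s\|^2\le C_2\Big(\frac1\nu+2^\nu\rho+\sqrt{\frac\varepsilon\rho}\Big)\|\tilde s\|^2+KB\|\tilde s\|+KB^2,$$

where $C_2$ is independent of $\nu,\rho,\varepsilon$. Choose, in order,

- $\nu$ with $C_2/\nu\le\mu/6$;
- $\rho^\star\le2^{-\nu-1}$ with $C_22^\nu\rho^\star\le\mu/6$;
- $\kappa\le\min\{1,\varepsilon_0\}$ with $C_2\sqrt\kappa\le\mu/6$.

For $\rho\le\rho^\star$ and $\varepsilon\le\kappa\rho$, all the restrictions above hold and $\|\tilde s\|\le KB$. Lemma III.4 completes the proof. $\square$

### A. Sharp Mismatch Bounds for Setpoint Tracking

We now consider setpoint tracking with an attainable setpoint $r=\pi(s^\star)$. Then $a(s)=\hat\pi(s)-\hat\pi(s^\star)$, $c=\frac12|a|^2$, and $b=\pi-r-a$.

**Corollary IV.3 (Exact Condition for Arbitrary Constraints).** Let $U$, $G$ and $\hat G$ be as in Corollary III.2. If

$$\hat G^{\mathsf T}G+G^{\mathsf T}\hat G\succ\hat G^{\mathsf T}\hat G, \tag{23}$$

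then Theorem IV.2 applies for every compact $S\subseteq U$ and every $r\in\pi(S)$. If (23) fails, there are a two-point set $S$ and $r\in\pi(S)$ for which the loop has two distinct equilibria for all $\varepsilon$ and $\rho$.

*Proof.* With $\bar s=\mathbb E\tilde s$, the left side of (14) equals

$$\tfrac12\mathbb E|\hat G(\tilde s-\bar s)|^2+\bar s^{\mathsf T}\big(\hat G^{\mathsf T}G-\tfrac12\hat G^{\mathsf T}\hat G\big)\bar s.$$

Under (23), $\hat G$ is injective and both quadratic forms are positive definite. This proves (14).

If (23) fails, choose a small $\delta\ne0$ with $2(\hat G\delta)^{\mathsf T}G\delta\le|\hat G\delta|^2$. Let $S=\{s^\star,s^\star+\delta\}\subset U$ and $r=\pi(s^\star)$. At $d=\Delta(s^\star+\delta)$,

$$J(s^\star+\delta,d)=\tfrac12|G\delta|^2\le\tfrac12|G\delta-\hat G\delta|^2=J(s^\star,d).$$

Thus $s^\star+\delta$ gives a second equilibrium. $\square$

For nonlinear steady-state maps, let the plant response be $\alpha$ times the model response, up to an error of size $\beta\ge0$:

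$$|\pi(s)-\pi(s^\star)-\alpha\,a(s)|\le\beta|a(s)|,\qquad s\in S. \tag{24}$$

For $\alpha>\frac12$, define

$$\beta^\star(\alpha)=\inf_{0<t<1}\Big(\frac1{2t}+(\alpha-1)t\Big)=\begin{cases}\alpha-\frac12,&\alpha\le\frac32,\\[2pt]\sqrt{2(\alpha-1)},&\alpha\ge\frac32.\end{cases}$$

**Corollary IV.4 (Sharp Bounds for Nonlinear Models).** Let (A1)–(A3) and (24) hold with $\alpha>\frac12$. Suppose $\hat\pi$ has a Lipschitz inverse on $\hat\pi(S)$.

1. If $\hat\pi(S)$ is convex and $\beta<\alpha$, then the classical scheme is exponentially ISS at $s^\star$ for all small $\varepsilon$.
2. For arbitrary compact $S$, if $\beta<\beta^\star(\alpha)$, then the conclusion of Theorem IV.2 holds.

Neither bound can be increased. For $\alpha=1$, the bounds are $1$ and $\frac12$.

*Proof.* For the first claim, use $\hat\pi(s)$ as the target variable. This leaves the controller unchanged, since $\rho=0$, and it preserves (A1)–(A3). Then (A4) holds with $\Gamma=I$, and (24) gives (A5) with $\mu=\alpha-\beta$. For $\beta\ge\alpha$, Corollary III.2 with $\hat G=1$ and $G=\alpha-\beta$ gives a counterexample.

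For the second claim, let $A_2=\mathbb E|a|^2$. If $A_2=0$, then (14) is trivial. Otherwise put $t=|\mathbb Ea|/\sqrt{A_2}\in[0,1]$. By (24), the left side of (14) is at least

$$\big(\tfrac12+(\alpha-1)t^2-\beta t\big)A_2.$$

For $\beta<\beta^\star(\alpha)$, the coefficient has a positive minimum on $[0,1]$. Since $\hat\pi^{-1}$ is Lipschitz, (14) follows.

Now let $\beta>\beta^\star(\alpha)$, and choose $t\in(0,1)$ with

$$\gamma:=\tfrac12+(\alpha-1)t^2-\beta t<0.$$

Let $U=S=\{0,s_+,s_-\}\subset\mathbb R^2$, where $s_\pm=(t,\pm\sqrt{1-t^2})$, and let $r=0$. Use the static model and regulator of Example IV.1. Take the static plant $y=\pi(u)$ with

$$\pi(0)=0,\qquad \pi(s_\pm)=\alpha s_\pm-(\beta,0).$$

This plant satisfies (24) with $s^\star=0$.

Start at $s_0=s_+$ and $d_0=((\alpha-1)t-\beta,\,0)$. While the target stays in $\{s_+,s_-\}$, the first coordinate of $d_k$ is constant. The average of $J(s_\pm,d_{k+1})-J(0,d_{k+1})$ is then $\gamma$. The average move penalty of $s_\pm$ is at most $2\rho$, while that of $0$ is $\rho$. For $\rho<-\gamma$, problem (4) therefore never selects $0$. Hence $|y_k-r|\ge\alpha\sqrt{1-t^2}$ for all $k$ and all $\varepsilon\in(0,1]$. $\square$

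**Remark IV.5 (Why Mixtures Are Needed).** In the last construction, take $\alpha>\frac32$ and $\beta^\star(\alpha)<\beta<\alpha-\frac12$. Then $c+a^{\mathsf T}b=\alpha-\frac12-\beta t>0$ at both $s_\pm$. Thus (A6) holds for deterministic $s$, yet the offset persists for all small $\rho$ and all $\varepsilon$. Testing targets one at a time is not sufficient.

## V. Conclusions

For open-loop stable plants, offset-free MPC with a slow estimator tolerates arbitrary errors in the model dynamics, and the steady-state error it tolerates can be stated explicitly. The conditions are exact for affine steady-state maps when stability is required over all constraint sets of the given type. For nonlinear maps they are sharp over the classes (24), but need not be necessary for an individual plant.

Three questions remain. Unstable plants are covered only after stabilization by a lower control layer, so large mismatch without such a layer is still open. Hard output constraints are not treated. Finally, the gain bounds are not practical tuning rules: the proof of Theorem IV.2 gives a value of $\rho^\star$ that is exponentially small in $1/\mu$, and it would be useful to know whether a polynomial bound holds.
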